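\documentclass[aps,pra,reprint]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Hop}{\hat{H}}
\newcommand{\bop}{\hat{b}}
\newcommand{\bopd}{\hat{b}^\dag}
\newcommand{\nop}{\hat{n}}
\newcommand{\Top}{\hat{T}}
\newcommand{\Mix}{\mathcal{M}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title{Exact chiral polarization of bosonic molecules in helicity lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that dipolar repulsion separates the enantiomers of bosonic chiral molecules in a helicity lattice, working with the full extended Bose-Hubbard Hamiltonian at large filling. The threshold is $4V_{LR}=U+\sqrt2\,V$. Above it, in a region that extends from zero to arbitrarily strong tunneling, one enantiomer is exactly absent from the ground state on a lattice of any size. Below it the ground state is nearly racemic. For equal dipolar couplings the threshold is $V\approx0.387U$, which corrects the value $U/4$ suggested by mean-field calculations at low filling.
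\end{abstract}

\maketitle

\section{Introduction}

The two enantiomers of a chiral molecule have the same mass and almost the same interactions, which makes them hard to separate. Light can tell them apart through its helicity. In a \emph{helicity lattice}~\cite{vanKruining} the helicity alternates from site to site, so that left- and right-handed molecules are trapped on two interpenetrating sublattices.

Isaule, Bennett, and G\"otte~\cite{Isaule} introduced an extended Bose-Hubbard model for this system. Using a Gutzwiller ansatz with a $2\times2$ cell, they found that dipolar repulsion can empty one sublattice. They also saw signatures of separation in exact diagonalizations of a $9\times2$ cluster, and called for a treatment beyond mean field. Related evidence is largely numerical. Segregation of dipolar mixtures has been studied with the Gutzwiller method~\cite{Bai}. For hard-core bosons with diagonal hopping and nearest-neighbor repulsion, occupation of a single sublattice has been found in one dimension~\cite{Ghosh1D} and in quantum Monte Carlo simulations on the square lattice~\cite{Ghosh2D}.

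The closest rigorous result is the theorem of Eisenberg and Lieb~\cite{EL} that bosons with spin-independent forces have a fully polarized ground state. Its proof compares interactions configuration by configuration, and this comparison fails in a helicity lattice once molecules of the same handedness repel at a distance. Other rigorous approaches to discrete symmetry breaking treat weak quantum perturbations of classical models~\cite{BKU,DFF}, including gapless ones~\cite{YinLucas}. They do not reach strong tunneling.

In this work we prove polarization for the model of Ref.~\cite{Isaule}, with no ansatz and no cutoff on the occupations. Our main result is an operator inequality, uniform in the lattice size, which assigns a positive energy cost to every pair of opposite enantiomers. It holds at large filling, all the way down to the sharp threshold in the couplings, and the tunneling energy may be as large as the interaction energy. It implies both exact homochirality and phase separation.

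\section{Model}
\label{sec:model}

We consider a periodic $M\times M$ square lattice with even $M\geq4$. Left enantiomers occupy the even sublattice $L$ and right enantiomers the odd sublattice $R$. Since the site fixes the handedness, the Hamiltonian of Ref.~\cite{Isaule} can be written as
\begin{align}
\Hop={}&-t\sum_{\langle\langle i,j\rangle\rangle}(\bopd_i\bop_j+\bopd_j\bop_i)
+\frac U2\sum_i\nop_i(\nop_i-1)-\mu\sum_i\nop_i\nonumber\\
&+V_{LR}\sum_{\langle i,j\rangle}\nop_i\nop_j
+V'\sum_{\langle\langle i,j\rangle\rangle}\nop_i\nop_j\,.
\label{eq:H}
\end{align}
Here $\langle i,j\rangle$ and $\langle\langle i,j\rangle\rangle$ run over nearest and diagonal neighbors, each pair counted once, and $V'=V/2^{3/2}$. We take $U>0$ and $t,V,V_{LR}\geq0$. For real molecules $V\approx V_{LR}$. The numbers $N_L$ and $N_R$ are conserved, and a translation by one site exchanges them.

We use the combinations
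\begin{equation}
G=U+4V',\quad \Delta=4V_{LR}-G,\quad \nu=\frac{\mu+4t+U/2}{G}\,.
\end{equation}
The parameter $\nu$ is the occupation per site of a uniform condensate on one sublattice. The parameter $\Delta$ is the excess of the total unlike repulsion over the total like repulsion, so $\Delta>0$ is the usual mean-field condition for immiscibility~\cite{Ho,Timmermans}.

Each plaquette $p$ has two left corners, which we always call $i$ and $i'$, and two right corners. Let $s_p^\chi$ and $d_p^\chi$ be the sum and the difference of the two occupations with handedness $\chi=L,R$. Define
\begin{equation}
f(n,n')=\frac U8\left[(n-\nu)^2+(n'-\nu)^2\right]+V'(n-\nu)(n'-\nu)
\end{equation}
and $f_0=f(0,0)=G\nu^2/4$. We write $f_p^\chi$ for $f$ evaluated on the $\chi$ corners. Then
\begin{align}
\Hop&=\sum_p(\Top_p^L+\Top_p^R)+D\,,\label{eq:split}\\
D&=\sum_p\Big(f_p^L+f_p^R-2f_0+\frac{V_{LR}}2s_p^Ls_p^R\Big)\,,\label{eq:D}
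\end{align}
where $\Top_p^L=t(\bop_i-\bop_{i'})^\dag(\bop_i-\bop_{i'})\geq0$, and likewise for $\Top_p^R$. We identify functions of the occupations $\bn=(n_i)$ with diagonal operators.

\section{Quantum phases}
\label{sec:phases}

We classify ground states by their enantiomeric excess $|N_L-N_R|/(N_L+N_R)$. A state is \emph{homochiral} if only one enantiomer is present, and \emph{nearly racemic} if the excess is small. The polarized Mott-insulator, density-wave, supersolid, and superfluid phases of Ref.~\cite{Isaule} are all homochiral. We will not need to decide which of them is realized.

To measure how strongly the enantiomers mix, we introduce
\begin{equation}
\Mix=\sum_{i\in L}m_i\,,\qquad m_i=n_i\sum_{j\in R}e^{-|i-j|}n_j\,,
\label{eq:Mix}
\end{equation}
where $|\cdot|$ is the $\ell^1$ distance on the periodic lattice. Every unlike pair contributes, so $\Mix=0$ if and only if $N_LN_R=0$. We denote by $E_0$ the lowest energy among states with $N_R=0$ and arbitrary $N_L$.

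\section{Phase diagram}
\label{sec:PD}

We first consider couplings above the threshold.

\begin{theorem}
\label{thm:main}
Fix $U$, $V$, and $V_{LR}$ with $\Delta>0$, and fix $\tau,\epsilon>0$. There are constants $\nu_0,c_0>0$, independent of $M$, $t$, and $\mu$, such that if
\begin{equation}
\nu\geq\nu_0\,,\qquad t\leq\tau\nu\,,\qquad U-4V'+\frac{4t}{\nu}\geq\epsilon\,,
\label{eq:hyp}
\end{equation}
then
\begin{equation}
\Hop\geq E_0+c_0\,\Mix\,.
\label{eq:main}
\end{equation}
In particular, the ground space is spanned by homochiral states and their mirror images.
\end{theorem}

The proof is given in the appendices. The ground states are not empty, because a uniform coherent state on $L$ has energy $M^2(U\nu-G\nu^2)/4<0$ for $\nu>1$. The second condition in Eq.~(\ref{eq:hyp}) holds with $\tau=G/4$ whenever $\mu\geq0$. The third holds with $\epsilon=U-4V'$ whenever $U>4V'$. In that case the theorem covers the whole quadrant $t,\mu\geq0$ apart from a bounded triangle at the origin.

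Below the threshold the behavior is the opposite.

\begin{theorem}
\label{thm:racemic}
Let $\Delta<0$, $U\geq4V'$, and $\nu>0$. Put $G_+=G+4V_{LR}$ and $u=G\nu/G_+$. For all $t\geq0$ and all $M$, every ground state with definite $N_L$ and $N_R$ satisfies
\begin{equation}
\frac{|N_L-N_R|}{M^2}\leq\sqrt{\frac{Uu}{|\Delta|}}\,,\quad
\left|\frac{N_L+N_R}{M^2}-u\right|\leq\sqrt{\frac{Uu}{G_+}}\,.
\label{eq:racemic}
\end{equation}
The enantiomeric excess is therefore $O(\nu^{-1/2})$.
\end{theorem}

\begin{proof}
Completing squares in Eq.~(\ref{eq:D}) gives
\begin{align*}
D={}&\sum_p\Big\{\frac{G_+}{32}(s_p^L+s_p^R-4u)^2+\frac{|\Delta|}{32}(s_p^L-s_p^R)^2\\
&+\frac{U-4V'}{16}\big[(d_p^L)^2+(d_p^R)^2\big]\Big\}-\frac{G_+u^2}{2}M^2 .
\end{align*}
The coherent state with amplitude $\sqrt u$ on every site has energy $M^2(Uu-G_+u^2)/2$. Since $\Top_p^\chi\geq0$, the ground-state average of the braces is at most $Uu/2$ per plaquette. Equation~(\ref{eq:racemic}) follows from Jensen's inequality and $\sum_ps_p^\chi=4N_\chi$.
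\end{proof}

For $V=V_{LR}$ the threshold $\Delta=0$ lies at
\begin{equation}
V_c=\frac{U}{4-\sqrt2}\approx0.387\,U\,.
\end{equation}
We summarize the consequences in Table~\ref{tab:phases}. Reference~\cite{Isaule} reports, from diagrams at low filling, that uniform phases disappear for $V_{LR}>U/4$. Theorem~\ref{thm:racemic} shows that complete polarization does not persist to large filling if $U/4<V<V_c$. For example, at $V=V_{LR}=0.3U$, Eq.~(\ref{eq:racemic}) excludes homochiral ground states as soon as $\mu+4t\geq21U$.

\begin{table}[b]
\caption{Ground states for $V=V_{LR}$, $\mu\geq0$, and sufficiently large $\mu+4t$. In the last row $\theta<1$ is arbitrary but fixed.\label{tab:phases}}
\begin{ruledtabular}
\begin{tabular}{lcc}
Coupling & Tunneling & Excess\\
\colrule
$V<V_c$ & any & $O(\nu^{-1/2})$\\
$V_c<V<U/\sqrt2$ & any & exactly $1$\\
$V>U/\sqrt2$ & $8\theta Ut\geq(\sqrt2V-U)\mu$ & exactly $1$
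\end{tabular}
\end{ruledtabular}
\end{table}

To explain the proof of Theorem~\ref{thm:main}, suppose that we translate all right molecules by a random unit vector and merge them with the left ones. By the argument of Ref.~\cite{EL}, this does not raise the kinetic energy. On average, it changes the interaction energy by
\begin{equation}
-\Big(V_{LR}-\frac U4-\frac{V'}2\Big)\sum_{\langle i,j\rangle}n_in_j+\frac{V'}4\sum_{\text{knight}}n_in_j\,,
\label{eq:knight}
\end{equation}
where the last sum runs over pairs a knight's move apart. For $V'=0$ the change is nonpositive when $V_{LR}\geq U/4$, at any filling. Thus $U/4$ is the threshold when like molecules interact only on site.

For $V'>0$ the change can be positive, for instance at a domain wall. We then recover the lost energy by refilling the neighborhood of the wall with a coherent state. The difficulty is that locating walls and refilling them produce quantum errors. An error proportional to the volume, however small, would spoil the exact statement. We therefore trigger the repair by a weak measurement of the unlike pairs themselves. Every error is then proportional either to $\Mix$ or to the energy that is recovered.

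The third condition in Eq.~(\ref{eq:hyp}) cannot simply be dropped. Let $t=0$ and $V=V_{LR}>U/\sqrt2$. A plaquette holding $s$ molecules contributes at least $Us^2/8-G\nu s/4$ to $D$, with equality when they share one corner. We thus obtain a ground state by placing the optimal $s$ on every second site of every second column. Each such column can be slid by one site at no cost, which reverses its handedness. Homochiral and mixed ground states are then degenerate at arbitrarily large filling. This is the sliding degeneracy of $2\times2$ hard squares~\cite{Hadas}, which a $2\times2$ cell cannot detect.

\section{Phase separation}
\label{sec:PS}

An experiment would fix $N_L$ and $N_R$ rather than $\mu$. Because Eq.~(\ref{eq:main}) holds in every sector, it also applies to this situation.

Let $e(\rho)$ be the ground-state energy per left site of a purely left system with $\rho$ molecules per left site, at $\mu=0$ and in the thermodynamic limit. By the standard subadditivity argument~\cite{Ruelle}, this limit exists, is convex and continuous, and is the same for periodic lattices and for molecules confined to rectangles. Moreover, $2E_0/M^2\to\min_\rho[e(\rho)-\mu\rho]$.

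\begin{corollary}
Assume the hypotheses of Theorem~\ref{thm:main} and let $\rho$ minimize $e(\rho)-\mu\rho$. Let $M\to\infty$ with $2N_L/M^2\to x\rho$ and $2N_R/M^2\to(1-x)\rho$, where $0<x<1$. Then the ground states at fixed $N_L$ and $N_R$ satisfy $\langle\Mix\rangle/M^2\to0$.
\end{corollary}

\begin{proof}
Divide the lattice into two strips of widths $xM+O(1)$ and $(1-x)M+O(1)$, separated by empty columns. Place each enantiomer in its ground state in one strip. This trial state has energy $E_0+o(M^2)$, so Eq.~(\ref{eq:main}) gives $c_0\langle\Mix\rangle=o(M^2)$.
\end{proof}

A $w\times w$ window that contains both enantiomers contributes at least $e^{-2w}$ to $\Mix$. Hence, for every fixed $w$, the expected fraction of such windows tends to zero. The mixture splits into pure domains whose size diverges with the lattice.

\section{Conclusions}

We have shown that the chiral polarization predicted for helicity lattices survives quantum fluctuations exactly at large filling, and that its threshold there is $4V_{LR}=U+\sqrt2V$. The same inequality proves the separation of a mixture with fixed composition.

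Our results have clear limits. They concern zero temperature and the interactions retained in Eq.~(\ref{eq:H}), and they do not establish superfluidity. We have not estimated $\nu_0$. The value produced by our proof will lie far above the fillings plotted in Ref.~\cite{Isaule}. Low fillings with $V>0$ remain open, as does the region of weak tunneling with $V\geq U/\sqrt2$.

The inequality also bears on parity violation. An energy difference $\omega(N_R-N_L)$ with $\omega>0$ turns $\Hop(\mu)$ into $\Hop(\mu+\omega)+2\omega N_R$. If Eq.~(\ref{eq:hyp}) holds at $\mu+\omega$, every ground state then has $N_R=0$, however small $\omega$ is.

\appendix

\section{Operations on states}
\label{app:ops}

In the appendices we assume the hypotheses of Theorem~\ref{thm:main}, with $\nu\geq1$, and we set $U=1$. The letters $C$ and $c$ denote positive constants that depend only on $V$, $V_{LR}$, $\tau$, and $\epsilon$. They do not depend on the two parameters $K\geq1$ and $\ell\geq2$, which are chosen at the end. We write $\mathbf 1_x$ for one molecule at site $x$.

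The first lemma is the convexity argument of Refs.~\cite{HO,EL}.

\begin{lemma}[Merging]
\label{lem:merge}
Let $\sigma$ be a state of bosons on $L$ with an internal label $\alpha$, and let $P(\bn)$ be the distribution of the total occupations. The one-component state $\Phi=\sum_\bn\sqrt{P(\bn)}\,|\bn\rangle$ satisfies
\begin{equation}
\langle\bopd_i\bop_{i'}\rangle_\Phi\geq\sum_\alpha|\langle\bopd_{i\alpha}\bop_{i'\alpha}\rangle_\sigma|\,.
\label{eq:merge}
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi_\bn$ project on the total occupations $\bn$, and put $y_{i\alpha}(\bn)=[\mathrm{Tr}\,\Pi_\bn\bop_{i\alpha}\sigma\bopd_{i\alpha}]^{1/2}$. Then $\sum_\alpha y_{i\alpha}(\bn)^2=(n_i+1)P(\bn+\mathbf 1_i)=\langle\bn|\bop_i|\Phi\rangle^2$. Two applications of the Cauchy-Schwarz inequality bound the right side of Eq.~(\ref{eq:merge}) by
\begin{equation*}
\sum_{\bn,\alpha}y_{i\alpha}(\bn)y_{i'\alpha}(\bn)\leq\sum_\bn\langle\bn|\bop_i|\Phi\rangle\langle\bn|\bop_{i'}|\Phi\rangle\,.\qedhere
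\end{equation*}
\end{proof}

Next we define the weak measurement. Put $\kappa=K/\nu^2$. Given $\bn$, mark each left site $i$ independently with probability $1-e^{-\kappa m_i}$. Let $\pi(S|\bn)$ be the probability that the marked set is $S$. For a normalized state $\Psi$, define $\Psi_S(\bn)=\sqrt{\pi(S|\bn)}\,\Psi(\bn)$. The following estimate is a form of the IMS localization formula~\cite{CFKS}.

\begin{lemma}[Marking]
\label{lem:mark}
$\sum_S\langle\Psi_S|\Hop|\Psi_S\rangle\leq\langle\Hop+C\kappa t\Mix\rangle_\Psi$.
\end{lemma}

\begin{proof}
The measurement multiplies the matrix element between $\bn'$ and $\bn''$ by $A=\sum_S[\pi(S|\bn')\pi(S|\bn'')]^{1/2}$. This is a product over left sites. Each factor is at most $1$ and, since $\sqrt{yy'}\geq\min(y,y')$, at least $1-\kappa|m_i(\bn')-m_i(\bn'')|$.

For a hop between $x$ and $x'$, write $\bn'=\bn+\mathbf 1_x$ and $\bn''=\bn+\mathbf 1_{x'}$. Comparing both with $\bn$ gives $0\leq1-A\leq\kappa(v_x+v_{x'})$, where $v_x=\sum_je^{-|x-j|}n_j$ and the sum runs over the sublattice opposite to $x$. The energy of this bond rises by at most
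\begin{multline*}
2t\kappa\sum_\bn(v_x+v_{x'})\,|\langle\bn|\bop_x|\Psi\rangle\langle\bn|\bop_{x'}|\Psi\rangle|\\
\leq t\kappa\,\langle(n_x+n_{x'})(v_x+v_{x'})\rangle_\Psi\,.
\end{multline*}
Now use $v_{x'}\leq e^2v_x$ and $\sum_xn_xv_x=2\Mix$.
\end{proof}

The third operation replaces part of a state by a coherent state. It uses coherent-state symbols in the manner of Ref.~\cite{Lieb}. For $X\subset L$, let $Y$ be the set of left sites outside $X$ at distance $2$ from $X$. Let $\Omega$ be the set of plaquettes with both left corners in $X$, and let $\partial\Omega$ be the set of all other plaquettes with a corner in $X\cup Y$.

\begin{lemma}[Refilling]
\label{lem:refill}
For every normalized state $\Phi$ with $N_R=0$ and finitely many molecules,
\begin{align}
E_0\leq{}&\sum_{p\notin\Omega}\langle f_p^L+\Top_p^L\rangle_\Phi-M^2f_0+C\nu|\Omega|\nonumber\\
&+C\sum_{p\in\partial\Omega}\langle\nu+(n_i-\nu)^2+(n_{i'}-\nu)^2\rangle_\Phi\,.
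\label{eq:refill}
\end{align}
\end{lemma}

\begin{proof}
Measure each site of $Y$ in the coherent-state basis $|z\rangle\langle z|\,d^2z/\pi$ and prepare it again in the state $|z\rangle$ that was found. Replace each site of $X$ by the coherent state $|\sqrt\nu\rangle$. Lemma~\ref{lem:merge}, applied without labels to the resulting state $\sigma_z$, gives
\begin{equation*}
E_0+M^2f_0\leq\sum_p\Big[\langle f_p^L+t(n_i+n_{i'})\rangle_{\sigma_z}-2t|\langle\bopd_i\bop_{i'}\rangle_{\sigma_z}|\Big].
\end{equation*}
We average this over $z$. On $Y$ the averaged operation turns normal into antinormal order, so that
\begin{gather*}
\bop\mapsto\bop\,,\qquad n\mapsto n+1\,,\\
(n-\nu)^2\mapsto(n-\nu+1)^2+2(n+1)\,.
\end{gather*}
Similarly, $(|z|^2-\nu)^2$ averages to $\langle(n-\nu+1)^2+n+1\rangle_\Phi$. There are three cases.

If $p\in\Omega$, the bracket equals $U\nu/4$.

If $p$ has no corner in $X$, the average of $|\langle\bopd_i\bop_{i'}\rangle_{\sigma_z}|$ is at least $|\langle\bopd_i\bop_{i'}\rangle_\Phi|$. The averaged bracket is then at most $\langle f_p^L+\Top_p^L\rangle_\Phi$, plus an error that occurs only if $p$ meets $Y$. By the rules above and $t\leq\tau\nu$, this error has the size allowed in Eq.~(\ref{eq:refill}).

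If only $i'$ lies in $X$, then $i\in Y$ and the kinetic part of the bracket is $t(|z_i|-\sqrt\nu)^2\leq\tau(|z_i|^2-\nu)^2$. The averaged bracket is at most $C\langle\nu+(n_i-\nu)^2\rangle_\Phi$. This suffices, because $f_p^L+\Top_p^L\geq-C[(n_i-\nu)^2+(n_{i'}-\nu)^2]$.
\end{proof}

We also need a diagonal lower bound on the kinetic energy. Using $2|yy'|\leq|y|^2+|y'|^2$ for the amplitudes of $\bn+\mathbf 1_i$ and $\bn+\mathbf 1_{i'}$, we find that $\bopd_i\bop_{i'}+\bopd_{i'}\bop_i$ is at most $\sqrt{n_i(n_{i'}+1)}+\sqrt{n_{i'}(n_i+1)}$. Hence
\begin{equation}
\Top_p^L\geq k_p^L-t(\sqrt{n_i}+\sqrt{n_{i'}})\,,\quad k_p^L=t(\sqrt{n_i}-\sqrt{n_{i'}})^2,
\label{eq:kin}
\end{equation}
and likewise for $\Top_p^R$ and $k_p^R$.

\section{Plaquette estimates}
\label{app:plaq}

The estimates in this appendix hold for every configuration $\bn$. Put $F_p^\chi=f_p^\chi+k_p^\chi$ and define the excess energy
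\begin{equation}
q_p=F_p^L+F_p^R-f_0+\frac{V_{LR}}2s_p^Ls_p^R\,.
\end{equation}
Dropping the index $p$, we have the identity
\begin{align}
q={}&\frac G{16}(s^L+s^R-2\nu)^2+\frac\Delta8s^Ls^R\nonumber\\
&+\sum_\chi\Big[\frac{U-4V'}{16}(d^\chi)^2+k^\chi\Big].
\label{eq:q}
\end{align}

\paragraph*{Coercivity.}
Let $\gamma=\min(4t/\nu,4V')$. For one handedness put $y=\sqrt{s^2-d^2}\leq s$, so that $k=t(s-y)$. Then
\begin{align*}
k&\geq\frac{\gamma\nu}4(s-y)=\frac\gamma{16}\big[d^2+(y-2\nu)^2-(s-2\nu)^2\big]\\
&\geq\frac\gamma{16}\big[d^2-(s-2\nu)_+^2\big].
\end{align*}
We have $\sum_\chi(s^\chi-2\nu)_+^2\leq(s^L+s^R-2\nu)^2$, $G-\gamma\geq U$, and $U-4V'+\gamma\geq\min(\epsilon,U)$. Therefore
\begin{equation}
(s^L+s^R-2\nu)^2+(d^L)^2+(d^R)^2+s^Ls^R\leq Cq\,.
\label{eq:coer}
\end{equation}
Equation~(\ref{eq:q}) then also gives $k^\chi\leq Cq$.

We say that $p$ has type $L$ if $s^L\geq s^R$, and type $R$ otherwise. The corners of that handedness are its \emph{majority} corners, and the other two are its \emph{minority} corners. From Eq.~(\ref{eq:coer}), $(s^{\min})^2\leq s^Ls^R\leq Cq$, and hence $(s^{\mathrm{maj}}-2\nu)^2\leq Cq$. Also $2\nu s^{\min}=s^Ls^R+(2\nu-s^{\mathrm{maj}})s^{\min}\leq Cq$. It follows that
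\begin{equation}
\begin{aligned}
(n-\nu)^2&\leq Cq&&\text{on majority corners,}\\
n^2+\nu n&\leq Cq&&\text{on minority corners.}
\end{aligned}
\label{eq:corners}
\end{equation}
In particular, $|F^{\mathrm{maj}}|\leq Cq$ and $|F^{\min}-f_0|\leq Cq$.

\paragraph*{Neighboring plaquettes.}
Let $p$ and $p'$ share an edge. If their types differ, a shared site is a majority corner of one and a minority corner of the other. Equation~(\ref{eq:corners}) then gives
\begin{equation}
\nu^2\leq C(q_p+q_{p'})\,.
\label{eq:wall}
\end{equation}
Whether or not the types differ, we conclude that
\begin{equation}
|F_p^R-F_{p'}^R|\leq C(q_p+q_{p'})\,.
\label{eq:gradF}
\end{equation}

Let $\delta$ run over the four unit vectors and put $Q_p=q_p+\sum_\delta q_{p+\delta}$. The five plaquettes in this sum contain all nearest neighbors of $i$ and $i'$. For a left site we define
\begin{equation}
n_i^\delta=n_i+n_{i-\delta}\,,\qquad a_i=\frac14\sum_\delta n_{i-\delta}\,,
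\end{equation}
and for a plaquette
\begin{align}
w_p&=n_ia_i+n_{i'}a_{i'}\,,\\
B_p&=-\frac\Delta4w_p-V'(n_i-n_{i'})(a_i-a_{i'})\,.
\end{align}
For every site $x$ of the five plaquettes,
\begin{equation}
w_p\leq CQ_p\,,\quad(n_i^\delta-\nu)^2\leq CQ_p\,,\quad n_x\leq\nu+C\sqrt{Q_p}\,.
\label{eq:local}
\end{equation}
The first bound follows from $s^Ls^R\leq Cq$, and the third from Eq.~(\ref{eq:corners}). For the second, suppose first that the five plaquettes have the same type. Then one of $i$ and $i-\delta$ is a majority corner and the other is a minority corner, and Eq.~(\ref{eq:corners}) applies. Otherwise $\nu^2\leq CQ_p$ by Eq.~(\ref{eq:wall}), and the third bound suffices.

\paragraph*{Regular plaquettes.}
We call $p$ \emph{regular} if $Q_p\leq\eta\nu^2$, where $\eta$ is a small constant. By Eqs.~(\ref{eq:corners}) and~(\ref{eq:wall}), the five plaquettes then have the same type, their majority occupations lie in $[\nu/2,2\nu]$, and their minority occupations are at most $\nu$.

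For type $L$ we have $|n_i-n_{i'}|\leq C\sqrt\eta\,\nu$ and $\nu(a_i+a_{i'})\leq2w_p$. For type $R$ the same holds with $n$ and $a$ exchanged. In both cases the second term of $B_p$ is at most $C\sqrt\eta\,w_p$ in absolute value. We fix $\eta$ so small that every regular $p$ satisfies
\begin{equation}
B_p\leq-\frac\Delta8w_p\,,\qquad\nu n_x\leq8w_p\,,
\label{eq:regular}
\end{equation}
where $x$ is either minority corner of $p$. From now on constants may depend on $\eta$.

\section{Proof of Theorem~\ref{thm:main}}
\label{app:proof}

Let $\Psi$ be a normalized state with definite $N_L$ and $N_R$. Since $\Hop$ and $\Mix$ conserve these numbers, it suffices to prove Eq.~(\ref{eq:main}) for such states.

\subsection{The trial state}

We apply the three operations of Appendix~\ref{app:ops} in turn.
\begin{enumerate}
\item Measure the marked set $S$.
\item Translate all right molecules by a uniformly random $\delta$ and merge them with the left ones by Lemma~\ref{lem:merge}. The new state $\Phi$ has occupations distributed as $n_i^\delta$. Its expectation of $\Top_p^L$ is at most that of $\Top_p^L+\Top_{p-\delta}^R$ in the normalized state $\Psi_S$.
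\item Draw an independent integer $r\geq0$ with $\Pr(r\geq k)=e^{-k/\ell}$. Apply Lemma~\ref{lem:refill} with $X=\{i\in L:\mathrm{dist}(i,S)\leq r+2\}$, which is empty if $S$ is empty.
\end{enumerate}
The translation is borrowed from Dobrushin's argument for hard-core lattice gases~\cite{Dobrushin}. Averaging over the position of a cut is De Giorgi's slicing method~\cite{DalMaso}.

Let $h_p(\bn)$ be the probability, given $\bn$, that $p\in\Omega$. This event is $r\geq r_p$, where $r_p=(\max_{x=i,i'}\mathrm{dist}(x,S)-2)_+$. Thus $h_p$ is the average of $e^{-r_p/\ell}$ over $S$. We measure distances to plaquettes from their centers, and we use five properties:
\begin{gather}
h_p\geq1-e^{-\kappa(m_i+m_{i'})}\,,\label{eq:h1}\\
h_p\geq e^{-|p-x|/\ell}(1-e^{-\kappa m_x})\quad(x\in L)\,,\label{eq:h2}\\
\textstyle\sum_ph_p\leq C\ell^2\kappa\Mix\,,\label{eq:h3}\\
|h_p-h_{p'}|\leq Ch_p/\ell\quad(|p-p'|\leq2)\,,\label{eq:h4}\\
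\Pr(p\in\partial\Omega\,|\,\bn)\leq Ch_p/\ell\,.\label{eq:h5}
\end{gather}
The first holds because $r_p=0$ if $i$ or $i'$ is marked. The second holds because $r_p\leq|p-x|$ if $x$ is marked. The third is a union bound over marked sites, using $r_p\geq\mathrm{dist}(p,S)-3$. The fourth follows from $|r_p-r_{p'}|\leq4$. The fifth holds because $p\in\partial\Omega$ requires $r_p-4\leq r<r_p$.

\subsection{Energy balance}

Expanding the quadratic function $f$, we obtain
\begin{equation}
\frac14\sum_\delta f(n_i^\delta,n_{i'}^\delta)=f_p^L+\frac14\sum_\delta f_{p-\delta}^R-f_0+V_{LR}w_p+B_p\,.
\label{eq:shift}
\end{equation}
Since $\sum_pw_p=\sum_{\langle i,j\rangle}n_in_j$, the sum of Eq.~(\ref{eq:shift}) over $p$ equals $D+M^2f_0+\sum_pB_p$. Here $\sum_pB_p$ is the change displayed in Eq.~(\ref{eq:knight}).

We average Eq.~(\ref{eq:refill}) over $S$, $\delta$, and $r$. After using the kinetic bound from step 2, we write the sum over $p\notin\Omega$ as the full sum minus the sum over $\Omega$. For the full sum we use Eq.~(\ref{eq:shift}) and Lemma~\ref{lem:mark}. For the sum over $\Omega$ we use Eqs.~(\ref{eq:kin}) and~(\ref{eq:shift}). The result is
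\begin{equation}
E_0\leq\langle\Hop\rangle_\Psi+\Big\langle\sum_p(1-h_p)B_p-\sum_ph_p\tilde q_p+\mathcal E\Big\rangle_\Psi\,,
\label{eq:balance}
\end{equation}
with $\tilde q_p=F_p^L+\frac14\sum_\delta F_{p-\delta}^R-f_0+V_{LR}w_p$. By Eqs.~(\ref{eq:local}) and~(\ref{eq:h5}), the errors can be collected into
\begin{equation*}
\mathcal E=C\kappa t\Mix+C\sum_ph_p\Big[\nu+t\sum_x\sqrt{n_x}+\frac{Q_p}\ell\Big],
\end{equation*}
where $x$ runs over the sites of the five plaquettes around $p$.

It remains to estimate a function of $\bn$. Define the recovered energy
\begin{equation}
Z=\sum_ph_pq_p\,.
\end{equation}
Equation~(\ref{eq:h4}) gives $\sum_ph_pQ_p\leq CZ$.

\paragraph*{The errors.}
Equation~(\ref{eq:local}) gives $t\sqrt{n_x}\leq C\nu^{3/2}+C\nu^{-1/2}Q_p$. Together with Eq.~(\ref{eq:h3}), this yields
\begin{equation}
\mathcal E\leq CK\ell^2\nu^{-1/2}\Mix+C(\nu^{-1/2}+\ell^{-1})Z\,.
\label{eq:E}
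\end{equation}

\paragraph*{The gain.}
The densities $\tilde q_p$ and $q_p$ distribute the same total energy slightly differently:
\begin{multline*}
\sum_ph_p(\tilde q_p-q_p)=-\frac14\sum_{\langle p,p'\rangle}(h_p-h_{p'})(F_p^R-F_{p'}^R)\\
+V_{LR}\sum_{\langle x,j\rangle,\,x\in L}n_xn_j\Big[\frac14\sum_{p\ni x}h_p-\frac12\sum_{p\ni x,j}h_p\Big].
\end{multline*}
The last bracket is a difference of two averages of $h$ over plaquettes that contain $x$. Equations~(\ref{eq:coer}), (\ref{eq:gradF}), and~(\ref{eq:h4}) therefore give
\begin{equation}
\sum_ph_p\tilde q_p\geq(1-C/\ell)Z\,.
\label{eq:gain}
\end{equation}

\paragraph*{The cost of the translation.}
Regular plaquettes are controlled by Eq.~(\ref{eq:regular}). For any plaquette, $|B_p|\leq C(n_i+n_{i'})(a_i+a_{i'})\leq C(m_i+m_{i'})$. Put $y=\kappa(m_i+m_{i'})$. By Eq.~(\ref{eq:h1}),
\begin{equation*}
(1-h_p)y\leq ye^{-y}\leq1-e^{-y}\leq h_p\,.
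\end{equation*}
If $p$ is irregular, it follows that $(1-h_p)|B_p|\leq Ch_p\nu^2/K\leq Ch_pQ_p/K$. Hence
\begin{equation}
\sum_p(1-h_p)B_p\leq-\frac\Delta8\sum_{p\ \mathrm{reg}}(1-h_p)w_p+\frac CKZ\,.
\label{eq:cost}
\end{equation}

We now fix $K$ and $\ell$ large enough, and take $\nu$ large enough, that the error terms multiplying $Z$ in Eqs.~(\ref{eq:E})--(\ref{eq:cost}) add up to at most $1/2$. Since $\sum_ph_pw_p\leq CZ$ by Eq.~(\ref{eq:local}), Eq.~(\ref{eq:balance}) becomes
\begin{equation}
E_0\leq\Big\langle\Hop-c\Big(Z+\sum_{p\ \mathrm{reg}}w_p\Big)+CK\ell^2\nu^{-1/2}\Mix\Big\rangle_\Psi\,.
\label{eq:almost}
\end{equation}

\subsection{Control of all unlike pairs}

\begin{lemma}
\label{lem:tail}
For every configuration, $\Mix\leq C\big(Z+\sum_{p\ \mathrm{reg}}w_p\big)$.
\end{lemma}

\begin{proof}
For $x\in L$ define
\begin{equation*}
W_x=\sum_pe^{-|p-x|}q_p\,,\qquad Z_x=\sum_pe^{-|p-x|/2}h_pq_p\,.
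\end{equation*}
Then $\sum_xZ_x\leq CZ$. Equation~(\ref{eq:h2}), with $\ell\geq2$ and $K\geq1$, gives
\begin{equation}
Z_x\geq\tfrac12\min(1,m_x/\nu^2)\,W_x\,.
\label{eq:ZW}
\end{equation}
Let $I$ be the set of left corners of irregular plaquettes. If $x\notin I$, the four plaquettes at $x$ are regular and have the same type. We distinguish three cases.

(a) Let $x\in I$. Then $W_x\geq c\nu^2$. Using $2n_xn_j\leq n_x^2+n_j^2$ and Eq.~(\ref{eq:corners}), we find $m_x\leq C(\nu^2+W_x)\leq CW_x$. Inserting both bounds into Eq.~(\ref{eq:ZW}) gives $m_x\leq CZ_x$.

(b) Let $x\notin I$ have plaquettes of type $R$, and let $p$ be one of them. By Eq.~(\ref{eq:corners}), a corner $j$ of any plaquette $p'$ satisfies $n_j\leq C(\nu+q_{p'}/\nu)$. Thus
\begin{equation*}
m_x\leq C\nu n_x+C(n_x/\nu)W_x\,.
\end{equation*}
The first term is at most $Cw_p$ by Eq.~(\ref{eq:regular}). For the second, note that $n_x\leq\nu$, and that $m_x\geq c\nu n_x$ because the neighbors of $x$ are majority corners. Hence $n_x/\nu\leq C\min(1,m_x/\nu^2)$, and Eq.~(\ref{eq:ZW}) gives $m_x\leq Cw_p+CZ_x$.

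(c) Let $x\notin I$ have plaquettes of type $L$, so that $n_x\leq2\nu$. For each $j\in R$, choose a shortest chain of edge-sharing plaquettes from one containing $x$ to one containing $j$.

If the whole chain is regular, all its members have type $L$. The site $j$ is then a minority corner of the last member $p$, and Eq.~(\ref{eq:regular}) gives $n_xn_j\leq16w_p$. Summed with the weights $e^{-|x-j|}$, these pairs contribute at most $C\sum_{p\ \mathrm{reg}}w_p$.

Otherwise, the first irregular member shares a left corner $x_*$ with its predecessor, which is regular and of type $L$. Then $x_*\in I$, $n_{x_*}\geq\nu/2$, and $|x-x_*|+|x_*-j|\leq|x-j|+6$. Therefore
\begin{equation*}
e^{-|x-j|}n_xn_j\leq Ce^{-|x-x_*|}\,e^{-|x_*-j|}n_{x_*}n_j\,.
\end{equation*}
Summing over $x$, $j$, and $x_*\in I$ gives at most $C\sum_{x_*\in I}m_{x_*}$, which is at most $CZ$ by case (a).
\end{proof}

Lemma~\ref{lem:tail} and Eq.~(\ref{eq:almost}) give
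\begin{equation}
\langle\Hop\rangle_\Psi\geq E_0+\big(c-CK\ell^2\nu^{-1/2}\big)\langle\Mix\rangle_\Psi\,.
\end{equation}
The parameters $K$ and $\ell$ are already fixed, so the coefficient is at least $c/2$ for all sufficiently large $\nu$. This proves Eq.~(\ref{eq:main}). Since $E_0$ is attained and $\Mix$ is strictly positive on every sector with $N_LN_R>0$, no such sector contains a ground state. \qed

\end{document}
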